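\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Chaos and takeover by dominated strategies]{Chaos and takeover by dominated strategies under evolutionary dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
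Strictly dominated strategies are known to survive under innovative dynamics, and under imitation dynamics that favour rare or frequent strategies. The general theorems rest on a cycle in a nonlinear game and on a very small domination margin. We show that evolution can depart from rational play far more radically. First, there is a single finite game, with four strategies, in which \emph{every} positively correlated dynamics has a chaotic attractor. Second, under the known sufficient conditions for survival, chaos occurs in games solved by two rounds of strict dominance. Third, for the Smith and Brown--von Neumann--Nash dynamics, and for imitation with large samples, there is no limit to how dominated the surviving strategies can be. In a dominance solvable two-player game with payoffs in $[0,1]$, and from $99\%$ of initial conditions, the only rationalizable strategy dies out and $99\%$ of the population ends up on strategies that never pay more than $0.01$, although another strategy guarantees $0.99$.
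\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Evolutionary game theory offers a defence of rationality that asks little of the agents. If they keep drifting towards strategies that do better, the population should end up behaving as rational players would. This defence looks strongest in dominance solvable games, where rationality makes a single prediction. Our question is how badly it can fail: \emph{how irregular, and how far from rational play, can a population remain when its motion is always positively correlated with payoffs?}

For monotone dynamics, such as the replicator dynamics, iteratively dominated pure strategies vanish (Akin, 1980 \cite{Akin}; Nachbar, 1990 \cite{Nachbar}; Samuelson and Zhang, 1992 \cite{SZ}). Other dynamics behave differently. Following an example of Berger and Hofbauer (2006) \cite{BH}, Hofbauer and Sandholm (2011) \cite{HS} proved that a dominated strategy can survive under any continuous, positively correlated, innovative dynamics. Mertikopoulos and Viossat (2022) \cite{MV} proved the same for imitation dynamics that give an advantage to rare or to frequent strategies.

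Both general theorems use the \emph{hypnodisk game}, a nonlinear game in which all positively correlated dynamics cycle. One adds a twin of some strategy and lowers its payoff very slightly. Two-player examples are known for particular dynamics, but for positively correlated dynamics, larger domination margins were explored by simulation. One could thus still hope that the failure is mild: play cycles in a regular way, and the mistakes that persist are cheap.

We show that neither hope is justified. We construct one finite game in which all positively correlated dynamics, imitative or innovative, are chaotic (Theorem~\ref{th:universal}). It has four strategies, the smallest possible number. We then show that under the assumptions of \cite{HS} or of \cite{MV}, chaos occurs in dominance solvable games, where it keeps the rational strategy at an arbitrarily low frequency (Theorem~\ref{th:solvable}). Under a uniform version of positive correlation, two players suffice for chaos (Theorem~\ref{th:two}). Finally, both \cite{HS} and \cite{MV} ask how dominated a surviving strategy can be. For the standard innovative dynamics, and for imitation with large samples, we prove that the margin can be almost the whole payoff range, with almost the whole population paying it (Theorem~\ref{th:takeover}).

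Chaos in game dynamics has so far been studied one model at a time. In continuous time, there are numerical examples for the replicator dynamics (Skyrms, 1992 \cite{Skyrms}; Sato et al., 2002 \cite{SAF}), embeddings of complex systems into these dynamics (Andrade et al., 2021 \cite{AFP}; Piliouras et al., 2026 \cite{PGLM}), and results on fictitious play (van Strien and Sparrow, 2011 \cite{vSS}). In discrete time, large step sizes produce chaos \cite{BCF,FM}. The results we know of that hold for all dynamics in a broad class establish only cycling or nonconvergence: the hypnodisk game, the example of Hofbauer and Swinkels (see \cite[Section 8.6]{HSig}), and the impossibility theorem of Milionis et al.\ (2023) \cite{MPPS}.

Positive correlation is a single inequality, and it says almost nothing about the direction of motion. It can nevertheless confine solutions to a region and make them turn around it. In the hypnodisk game this region is an annulus. Ours is the exterior of the figure-eight knot, whose topology forces any flow that turns around it to stretch and fold.

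Several ingredients are borrowed. The passage from topology to chaos is the semiconjugacy argument of Franks (1970) \cite{Franks}. Franks and Williams (1980) \cite{FW} built a hyperbolic attractor in the same knot exterior, and Boyland et al.\ (2000) \cite{BAS} used topology to force chaos in fluids. Our treatment of twins follows \cite{HS,MV}. Our two-player games perturb a potential game with a manifold of maximizers, as Hofbauer and Swinkels did with a circle; see also Balkenborg and Vermeulen (2014) \cite{BV} on the topology of equilibrium sets.

Section~\ref{sec:dyn} sets out the model and Section~\ref{sec:results} states the results. Section~\ref{sec:blocks} gives a criterion for chaos. The theorems are proved in Sections~\ref{sec:proof12} and~\ref{sec:proof34}, and discussed in Section~\ref{sec:disc}. Appendix~\ref{app:blocks} contains the proof of the criterion.

\section{Evolutionary dynamics}
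\label{sec:dyn}

A unit mass of agents choose strategies in $I=\{1,\dots,N\}$. The population state lies in the simplex $X=\{x\in\R^N_+:\sum_i x_i=1\}$. Open sets and interiors of subsets are relative to $X$, except that $\intr X$ denotes the set of states with full support. A \emph{game} is a Lipschitz map $F:X\to\R^N$. For a payoff vector $\pi$, we write
\[
\bar\pi=x\cdot\pi,\qquad \gamma=\max_i\pi_i-\bar\pi .
\]
When $\pi=F(x)$, the \emph{gap} $\gamma$ is zero exactly at Nash equilibria.

A \emph{finite game} is a symmetric $p$-player normal form game, which we identify with its expected payoffs under random matching. Every polynomial $F$ arises in this way, and $p=2$ gives $F(x)=Ax$. Domination always means strict domination by a pure strategy, against all pure profiles of the opponents. A finite game is \emph{solvable in two rounds} if deleting dominated strategies twice leaves a single strategy. This is then the only rationalizable strategy, and we call it the \emph{rational strategy}.

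By a \emph{vector field} we mean a Lipschitz map $V:X\to\R^N$ such that $\sum_iV_i=0$ and $V_i(x)\ge0$ when $x_i=0$. It generates injective maps $\Phi_t:X\to X$, $t\geq 0$, and positive frequencies remain positive. A \emph{dynamics} is a locally Lipschitz map $V(x,\pi)$ with the same two properties. In the game $F$ it gives the equation $\dot x=V(x,F(x))$. We use the following conditions.

\smallskip
\emph{Positive Correlation} (PC$'$): $\pi\cdot V(x,\pi)>0$ unless all strategies used at $x$ have the same payoff.

\emph{Innovation} (IN): $V_i(x,\pi)>0$ if $x_i=0$ and $\pi_i=\max_j\pi_j>\bar\pi$.

\emph{Advantage to Rarity} (AR): if $x\in\intr X$, $\pi$ is not constant, $\pi_i=\pi_j$ and $x_i<x_j$, then $V_i/x_i\ge V_j/x_j$ and $(V_i,V_j)\ne(0,0)$.

\emph{Advantage to Frequency} (AF): the same, with $x_i>x_j$ in place of $x_i<x_j$.
\smallskip

The assumptions of \cite{HS} imply (PC$'$) and (IN). Those of \cite[Theorem 1]{MV} imply (PC$'$) and either (AR) or (AF).\footnote{If $V_i=V_j=0$, the per-capita growth rates are equal. The strictness requirement of \cite{MV} then says that strategy $i$ has no outflow, or that it has no inflow. Their Imitation condition says that it has one or the other, so $V_i\neq0$, a contradiction. The framework of \cite{MV} also lets $V$ depend on payoffs at other states. None of their protocols does, and we exclude this in Theorem~\ref{th:solvable}.}
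For two-player games we need a quantitative version of positive correlation.

\smallskip
\emph{Uniform Positive Correlation} (UPC) \emph{with constant} $c>0$: whenever $\gamma>0$, we have $V\ne0$ and $\pi\cdot V\ge c\,\gamma\,\|V\|_1$.
\smallskip

Since $\|V\|_1/2$ is the net mass changing strategy per unit of time, (UPC) asks that the average gain per change be at least a fixed fraction of the gap.

Our examples come from two-step revision protocols. A revising $i$-strategist selects strategy $j$ with probability $p_j$ and adopts it at rate $r_{ij}$, so that
\begin{equation}
\label{eq:protocol}
\dot x_j=p_j\sum_i x_i r_{ij}-x_j\sum_k p_k r_{jk}.
\end{equation}
Throughout, $\phi:\R\to\R_+$ is locally Lipschitz, nondecreasing, and positive exactly on $(0,\infty)$.

\begin{example}[pairwise comparison]
\label{ex:pair}
Here $p_j=1/N$ and $r_{ij}=\phi(\pi_j-\pi_i)$. For $\phi=[\,\cdot\,]_+$, these are the Smith dynamics.
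\end{example}

\begin{example}[excess payoff]
\label{ex:excess}
Here $p_j=1/N$ and $r_{ij}=\phi(\pi_j-\bar\pi)$. For $\phi=[\,\cdot\,]_+$, these are the Brown--von Neumann--Nash dynamics.
\end{example}

\begin{example}[imitation from a list {\cite[Example 1]{MV}}]
\label{ex:list}
The agent samples $m$ individuals, lists the distinct strategies they use, and selects one item of the list uniformly. The adoption rate is $r_{ij}=\phi(\pi_j-\pi_i)$. For $m=1$ and $\phi=[\,\cdot\,]_+$, these are the replicator dynamics.
\end{example}

\begin{proposition}
\label{prop:upc}
Let $p$ be a constant positive probability vector, and let $r_{ij}$ be as in Example~\ref{ex:pair} or~\ref{ex:excess}. Then \eqref{eq:protocol} satisfies \textup{(UPC)} with $c=\frac12\min_jp_j$.
\end{proposition}

\begin{proof}
We have $\pi\cdot V=\sum_{i,j}x_ip_jr_{ij}(\pi_j-\pi_i)$ and $\|V\|_1\le2\sum_{i,j}x_ip_jr_{ij}$. For pairwise comparison, put $d_i=\max_j\pi_j-\pi_i$ and keep only the terms of one best reply $j$. By Chebyshev's sum inequality,
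\[
\pi\cdot V\ge2c\sum_ix_i\phi(d_i)d_i\ge2c\gamma\sum_ix_i\phi(d_i)\ge c\gamma\|V\|_1 .
\]
For excess payoffs, $\pi\cdot V=\sum_jp_j\phi(\pi_j-\bar\pi)(\pi_j-\bar\pi)\ge2c\gamma\phi(\gamma)\ge c\gamma\|V\|_1$. In both cases $\pi\cdot V>0$ if $\gamma>0$.
\end{proof}

It remains to define chaos. An \emph{attractor} is a nonempty compact invariant set that attracts one of its neighbourhoods uniformly. Its \emph{basin} is the set of states whose solutions converge to it. Let
\[
M=\begin{pmatrix}2&1\\1&1\end{pmatrix}
\]
act on $\T^2=\R^2/\Z^2$. This is the \emph{cat map}. Its eigenvalues are $\lambda^{\pm1}$, with $\lambda=(3+\sqrt5)/2$.

\begin{definition}
An attractor $\Lambda$ is \emph{chaotic} if it has a compact cross-section $\Sigma\subset\Lambda$ whose first-return map $\Pi$ has the cat map as a factor. That is, every orbit in $\Lambda$ meets $\Sigma$, the first-return time is positive and continuous, and there is a continuous surjection $h:\Sigma\to\T^2$ with $h\circ\Pi=M\circ h$.
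\end{definition}

Every orbit of the cat map is then the image of an orbit of $\Pi$. So $\Pi$ has topological entropy at least $\log\lambda$, the flow has positive topological entropy, and $\Pi$ is chaotic in the sense of Li and Yorke \cite{BGKM}.

\section{Chaos and takeover results}
\label{sec:results}

\subsection{Finite games}
In the first result, the game is chosen before the dynamics, and only positive correlation is assumed.

\begin{theorem}
\label{th:universal}
Let $N=4$ and let $Q\subset\intr X$ be compact. There is a finite game $F$ with the following property. Every vector field $V$ such that $F(x)\cdot V(x)>0$ at all interior states other than Nash equilibria has a chaotic attractor whose basin contains $Q$.
\end{theorem}

With three strategies there are no chaotic attractors, since by the Poincar\'e--Bendixson theorem every orbit of $\Pi$ would converge to a periodic orbit.

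Monotone dynamics converge to the rational strategy in dominance solvable games. The other known classes can be chaotic even there.

\begin{theorem}
\label{th:solvable}
Fix $\eta>0$, a compact set $Q\subset\intr X$, and a dynamics satisfying \textup{(PC$'$)}. Assume one of the following:
\begin{itemize}
\item[a)] $N\ge8$ and \textup{(IN)} holds;
\item[b)] $N\ge5$ and \textup{(AR)} holds;
\item[c)] $N=5$, \textup{(AF)} holds, and $x_4<x_5$ on $Q$.
\end{itemize}
Then there is a finite game, solvable in two rounds, in which the dynamics has a chaotic attractor whose basin contains $Q$. On this attractor, the rational strategy has frequency less than $\eta$. The total frequency of dominated strategies is positive in case a), exceeds $1-\frac1{N-3}-\eta$ in case b), and exceeds $1-\eta$ in case c).
\end{theorem}

\subsection{Two-player games}
The games above may have many players. Under (UPC), two are enough.

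\begin{theorem}
\label{th:two}
There is an integer $N$ such that, for every $c>0$, there is a symmetric two-player game with $N$ strategies in which every vector field satisfying \textup{(UPC)} with constant $c$ has a chaotic attractor.
\end{theorem}

The last result combines chaos, dominance solvability and the largest conceivable domination margin.

\begin{theorem}
\label{th:takeover}
Fix $\phi$ and $\eta\in(0,1/10]$. There is a symmetric two-player game with payoffs in $[0,1]$, solvable in two rounds, in which one strategy always pays $1-\eta$ and the following holds. The dynamics of Examples~\ref{ex:pair} and~\ref{ex:excess}, and those of Example~\ref{ex:list} for all large enough $m$, each have a chaotic attractor such that:
\begin{enumerate}
\item its basin covers a fraction at least $1-\eta$ of the volume of $X$;
\item on it, the rational strategy has frequency zero;
\item on it, more than $1-\eta$ of the population uses strategies that pay at most $\eta$ against every opponent.
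\end{enumerate}
\end{theorem}

\section{A criterion for chaos}
\label{sec:blocks}

Let $Y$ be the quotient of $\T^2\times\R$ by the relation $(u,s+1)\sim(Mu,s)$. This is a compact three-dimensional manifold. It carries an angle $\theta:Y\to\R/\Z$, given by $\theta[u,s]=s \bmod 1$. A loop in $Y$ is \emph{essential} if it is freely homotopic to a noncontractible loop of the torus $\{\theta=0\}$.

Consider a vector field, an open set $U\subset X$ and a continuous map $q:U\to Y$. If the solution from $x$ stays in $U$ during $[0,t]$, let $\Delta_t(x)\in\R$ be the increment of $\theta\circ q$ along it, followed continuously.

\begin{definition}
A compact set $B\subset X$ is a \emph{block} if, for some such $U$ and $q$ and some $T>0$:
\begin{itemize}
\item[(B1)] $\Phi_{[0,T]}(B)\subset U$ and $\Phi_T(B)\subset\intr B$;
\item[(B2)] $\Delta_T>0$ on $B$;
\item[(B3)] $q$ maps some loop in $B$ to an essential loop.
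\end{itemize}
We write $K_B=\Phi_{[0,T]}(B)$, a compact forward invariant set, and $\Lambda_B=\bigcap_{t\ge0}\Phi_t(K_B)$.
\end{definition}

\begin{proposition}
\label{prop:chaos}
If $B$ is a block, then $\Lambda_B$ is a chaotic attractor whose basin contains $B$.
\end{proposition}

\begin{proposition}
\label{prop:robust}
Let $B$ be a block for $V$, let $D$ be a neighbourhood of $K_B$, and let $G$ be a neighbourhood of $\Lambda_B$. Then $B$ is a block for every vector field that is uniformly close enough to $V$ on $D$, and the new sets $K_B$ and $\Lambda_B$ lie in $D$ and $G$ respectively.
\end{proposition}

\begin{proposition}
\label{prop:pointwise}
Let $G\subset O$ be open forward invariant sets, with the closure of $G$ contained in $O$. Let $q:O\to Y$ be continuous and map some loop to an essential loop. Assume that every solution in $O$ enters $G$ and satisfies $\Delta_t\to+\infty$. Then every compact subset of $O$ lies in a block $B\subset O$ with $\Lambda_B\subset G$.
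\end{proposition}

The three proofs are in Appendix~\ref{app:blocks}.

\section{Proof of Theorems \ref{th:universal} and \ref{th:solvable}}
\label{sec:proof12}

\subsection{The game}
Let $X_4$ be the simplex with four strategies.

\step{Step 1. A knotted region.}
The points $[0,s]$ form a circle in $Y$. We use the classical fact that the complement of this circle is diffeomorphic to the complement of the figure-eight knot in $S^3$ (see \cite[Chapter 5]{BZ}). In particular, it embeds in $\R^3$.

Let $u_\pm$ be coordinates along the eigenlines of $M$. Then $v=(\lambda^su_+,\lambda^{-s}u_-)$ is well defined near the circle, and $(v,\theta)$ are coordinates on a solid torus around it. Let $E$ be $Y$ minus a thin tube $\{|v|<v_0\}$. Choose a smooth function $\rho:E\to[-1,1]$ that equals $1$ outside a slightly larger tube and is a nondecreasing function of $|v|$ inside it, with $\partial E=\{\rho=-1\}$ and with $d\rho\ne0$ wherever $\rho\le0$.

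The set $\{\rho>0\}$ contains an essential loop. Moreover, $d\theta$ never vanishes, and $d\rho$ is everywhere either zero or independent of $d\theta$. Hence
\begin{equation}
\label{eq:nonzero}
d\rho+[\rho]_+\,d\theta\ne0\quad\text{on }E.
\end{equation}

\step{Step 2. Placing the region in the simplex.}

\begin{claim}
\label{cl:embed}
Let $Q\subset\intr X_4$ be compact and let $\eta>0$. We can embed $E$ in $\intr X_4$ so that either one of the following holds:
\begin{itemize}
\item[(i)] $Q\subset\{\rho>0\}$;
\item[(ii)] $Q\subset\{\rho>-1\}$, and $x_4>1-\eta$ on $\{\rho\ge0\}$.
\end{itemize}
\end{claim}

\begin{proof}
For (i), identify $\intr X_4$ with $\R^3$, embed $E$, and dilate it about a point where $\rho>0$.

For (ii), enlarge $Q$ to a smooth closed ball in $\intr X_4$, and embed $E$ in a small ball contained in $\{x_4>1-\eta\}\setminus Q$. The open set $\intr X_4\setminus\{\rho\ge0\}$ is connected, because each of its components meets the connected collar $\{-1<\rho<0\}$. In a connected manifold, a smooth closed ball can be moved into any nonempty open set by a compactly supported diffeomorphism \cite[Chapter 8]{Hirsch}. So there is a diffeomorphism of $\intr X_4$ that fixes $\{\rho\ge0\}$ and moves $Q$ into the collar. Apply its inverse to $E$.
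\end{proof}

\step{Step 3. The payoffs.}
We identify $E$ with its image and set
\[
H=\nabla\rho+[\rho]_+\nabla\theta\quad\text{on }E,
\]
with gradients taken in the affine span of $X_4$. We extend $H$ to a Lipschitz game on $X_4$. By \eqref{eq:nonzero}, the four payoffs are never all equal on $E$.

The idea is now simple. Positive correlation says that $\dot\rho+[\rho]_+\dot\theta>0$. This drives solutions into $\{\rho>0\}$, where it says that $\log\rho+\theta$ increases. Solutions must therefore keep turning.

\subsection{Proof of Theorem \ref{th:universal}}
Use embedding (i). We need a polynomial version of $H$. View $\R/\Z$ as the unit circle of $\mathbb C$. Approximate $\rho$ and $\theta$ in $C^1(E)$ by a real polynomial $\tilde\rho$ and a complex polynomial $\zeta$. Let $\tilde\theta$ be the angle of $\zeta$, and set
\[
F=|\zeta|^2\big(\nabla\tilde\rho+\tilde\rho\,\nabla\tilde\theta\big).
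\]
This is a polynomial, since $|\zeta|^2\nabla\tilde\theta$ is a constant multiple of $\operatorname{Im}(\bar\zeta\nabla\zeta)$. If the approximation is close enough, then:
\begin{itemize}
\item the compact set $\tilde E=\{x\in E:\tilde\rho\ge0\}$ avoids $\partial E$, and $F\neq0$ on it;
\item the open set $O=\{x\in E:\tilde\rho>0\}$ contains $Q$ and an essential loop;
\item $\tilde\theta-\theta$ lifts to a bounded continuous real function on $E$.
\end{itemize}

Let $V$ be as in the theorem. By compactness, there is $c>0$ such that
\[
\frac{d\tilde\rho}{dt}+\tilde\rho\,\frac{d\tilde\theta}{dt}\ge c\quad\text{on }\tilde E .
\]
As $d\tilde\theta/dt$ is bounded, there is $\ep>0$ such that $d\tilde\rho/dt\ge c/2$ where $0\le\tilde\rho\le\ep$. So $O$ and $G=\{x\in E:\tilde\rho>\ep\}$ are forward invariant, and every solution in $O$ enters $G$. In $G$, the function $\log\tilde\rho$ is bounded, while $\log\tilde\rho+\tilde\theta$ increases at a rate bounded away from zero. Hence $\Delta_t\to+\infty$, with $q$ the inclusion of $O$ in $Y$. Propositions~\ref{prop:pointwise} and~\ref{prop:chaos} conclude the proof. \qed

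\subsection{Proof of Theorem \ref{th:solvable}}
We may assume that $\eta$ is small, and it suffices to obtain the bounds with $2\eta$ in place of $\eta$.

Give each strategy $i$ a type $\iota(i)\in\{1,2,3,4\}$, with $\iota(i)=i$ for $i\le4$. In case a), let each type occur at least once among the strategies $i\ge5$. In cases b) and c), let all these strategies have type $4$. Let $z(x)\in X_4$ be the distribution of types, and let $\ell(x)=\sum_{i\ge5}x_i$. Use embedding (ii) for the compact set $z(Q)$, and consider first the game with exact twins
\[
F_i(x)=H_{\iota(i)}(z(x)).
\]

If $z(x)\in E$, then all types are in use and their payoffs are not all equal. By (PC$'$), $H(z)\cdot\dot z=F\cdot\dot x$ is bounded below by a positive constant on the compact set $\{z\in E\}$. As in the previous proof, there is $\ep>0$ such that
\[
O_0=\{x:z(x)\in E,\ \rho(z(x))>-1\}\quad\text{and}\quad G_0=\{x:z(x)\in E,\ \rho(z(x))>\ep\}
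\]
are forward invariant, and every solution in $O_0$ enters $G_0$ and has $\Delta_t\to+\infty$ for $q=z$. On $G_0$ we have $z_4>1-\eta$, hence $x_1<\eta$.

\begin{claim}
\label{cl:twins}
There are sets $O\subset O_0\cap\{\ell>0\}$ and $G\subset G_0$ that satisfy the assumptions of Proposition~\ref{prop:pointwise}, with $Q\subset O$, and such that on $G$ the function $\ell$ obeys the lower bound of the theorem.
\end{claim}

\begin{proof}
In each case below, splitting each type in fixed proportions lifts an essential loop to $O$.

\emph{Case a).} If $z\in E$ and $\ell=0$, the state is not a Nash equilibrium and some $i\ge5$ is a best reply. So $\dot\ell>0$ by (IN). By compactness, there is $\beta>0$ such that $\dot\ell$ is bounded below by a positive constant on $\{z\in E,\ \ell\le\beta\}$. Take $O=O_0\cap\{\ell>0\}$ and $G=G_0\cap\{\ell>\beta\}$.

\emph{Case b).} Take $O=O_0\cap\intr X$. By (AR), $|\log(x_j/x_4)|$ is nonincreasing along solutions in $O$, for each $j\ge5$. The $\omega$-limit set of such a solution is thus a compact invariant subset of $O$, on which $x_j/x_4$ is constant. At a point of this set where $x_j$ is maximal, we have $\dot x_j=0$, hence also $\dot x_4=0$. By (AR), the constant must be $1$. So we may take
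\[
G=\{x\in G_0\cap\intr X:\ |\log(x_j/x_4)|<\eta\text{ for all }j\ge5\}.
\]
On $G$ we have $\ell=z_4-x_4\ge z_4\big(1-\frac{e^\eta}{N-3}\big)>1-\frac1{N-3}-2\eta$.

\emph{Case c).} Take $O=O_0\cap\{x_4<x_5\}$. By (AF) and continuity, $x_4/x_5$ is nonincreasing in $O$, including on the face $x_4=0$. If its limit along a solution were positive, the $\omega$-limit set would be interior and the argument of case b) would contradict (AF). So the limit is zero. Take $G=G_0\cap\{x_4<\eta x_5\}$. On this set $\ell=x_5>1-2\eta$.
\end{proof}

We thus obtain a block $B\supset Q$ with $\Lambda_B\subset G$ and $K_B\subset O$. Choose $\beta'>0$ such that $\ell>\beta'$ on $K_B$, and choose $L>2\max_{i,x}|F_i(x)|$. For $\ep'>0$, define
\[
F'_1=F_1+L\,[1-\ell/\beta']_+,\qquad F'_i=F_i\ \ (i=2,3,4),\qquad F'_i=F_i-\ep'\ \ (i\ge5).
\]
Consider the $p$-player game in which strategy $i$ earns $F'_i$ evaluated at the empirical distribution of the $p-1$ opponents' strategies. Each $i\ge5$ is dominated by $\iota(i)$. Once these strategies are deleted, $\ell=0$ and strategy $1$ dominates $2$, $3$ and $4$. So this game is solvable in two rounds, and $1$ is the rational strategy.

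Its expected payoffs converge uniformly to $F'$ as $p\to\infty$, by the law of large numbers. For $\ep'$ small and $p$ large, its vector field is therefore as close as we wish to that of $F$ on $\{\ell>\beta'\}$. By Proposition~\ref{prop:robust}, $B$ is still a block, with attractor in $G$. \qed

\section{Proof of Theorems \ref{th:two} and \ref{th:takeover}}
\label{sec:proof34}

\subsection{The game}
The strategies will be points of $Y$. Each player wants to stay close to the opponent, but slightly ahead in the angle $\theta$.

Embed $Y$ smoothly in some $\R^k$. For $a,b\in Y$, let $\omega(a,b)\in(-\frac12,\frac12]$ represent $\theta(a)-\theta(b)$. Take $r>0$ so small that the nearest-point projection $\pr$ onto $Y$ is smooth within distance $3r$ of $Y$, and that $|\omega(a,b)|\le1/10$ whenever $|a-b|\le8r$. On the part of $Y$ contained in any ball of radius $4r$, the angle then has a real lift $a\mapsto\theta_a$ with $\omega(a,b)=\theta_a-\theta_b$.

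\begin{claim}
\label{cl:net}
If $r$ is small enough, there is a finite set $\Gamma\subset Y$ such that:
\begin{itemize}
\item[(i)] for each $a\in\Gamma$, some $a^+\in\Gamma$ satisfies $|a^+-a|<r/2$ and $\omega(a^+,a)>0$;
\item[(ii)] for all $a,b\in\Gamma$ with $L=|a-b|\in[r/2,4r]$, some $a^+\in\Gamma$ satisfies
\[
\big|a^+-\tfrac{a+b}2\big|<L/10\quad\text{and}\quad\omega(a^+,a)+\omega(a^+,b)>0;
\]
\item[(iii)] $\pr$ maps some closed polygon, with vertices in $\Gamma$ and sides of length at most $r$, to an essential loop.
\end{itemize}
\end{claim}

\begin{proof}
We first prove (i) and (ii) with $Y$ in place of $\Gamma$. Property (i) holds because $d\theta\ne0$. For (ii), let $a_0=\pr(\frac{a+b}2)$. By Taylor's formula, $|a_0-\frac{a+b}2|$ and $\omega(a_0,a)+\omega(a_0,b)$ are $O(L^2)$, uniformly. Following the gradient of $\theta$ in $Y$ from $a_0$ over a length $L/20$ raises $\theta$ by at least a constant times $L$. This gives $a^+$ when $r$ is small.

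The inequalities are strict, and the sets of points $a$ and of pairs $(a,b)$ are compact. So finitely many points $a^+$ suffice. Let $\Gamma$ consist of these points and of the vertices of a fine polygon inscribed in an essential loop.
\end{proof}

Let $X$ be the simplex over $\Gamma$. For $0\le\delta\le r^2$, define the payoff matrix
\[
A^\delta=\delta\,\omega-w,\qquad\text{where }w(a,b)=\big[\,|a-b|^2-r^2\big]_+ .
\]
Write $F=A^\delta x$, $W(x)=x\cdot wx$ and $\bar a(x)=\sum_ax_a\,a\in\R^k$. Call a strategy $a$ \emph{far} if $|a-\bar a(x)|\ge2r$, and let $f(x)$ be the total frequency of far strategies.

We work in $U=\{W<r^2\}$. By Jensen's inequality, $(wx)_a\ge3r^2$ if $a$ is far. A far strategy thus earns at most $\delta/2-3r^2$, whereas the average payoff is at least $-\delta/2-r^2$. Since $\gamma=\sum_ax_a(\max_bF_b-F_a)$, it follows that on $U$,
\begin{equation}
\label{eq:far}
f\le\frac{W}{3r^2}<\frac13\qquad\text{and}\qquad\gamma\ge r^2f .
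\end{equation}
In particular, $\bar a(x)$ is within $2r$ of $Y$, and we may define $q=\pr\circ\,\bar a:U\to Y$. By Claim~\ref{cl:net}(iii), $q$ maps a loop made of edges of $X$, on which $W=0$, to an essential loop.

\subsection{Proof of Theorem \ref{th:two}}

\begin{claim}
\label{cl:noNE}
If $x\in U$ is a Nash equilibrium of $A^\delta$, then $\delta=0$ and $W(x)=0$.
\end{claim}

\begin{proof}
By \eqref{eq:far}, $f(x)=0$, so the support of $x$ has diameter $L<4r$.

Suppose that $L\le r/2$. Then $W(x)=0$. Take $a$ in the support and $a^+$ as in Claim~\ref{cl:net}(i). Both are within $r$ of the whole support, so $F_{a^+}-F_a=\delta\,\omega(a^+,a)$. This forces $\delta=0$.

Suppose that $L>r/2$. Take $a,b$ in the support at distance $L$, and $a^+$ as in Claim~\ref{cl:net}(ii). Every $e$ in the support is within $L$ of $\frac{a+b}2$. Hence, by the parallelogram law,
\[
|a^+-e|^2\le\big|\tfrac{a+b}2-e\big|^2+\tfrac{L^2}4=\tfrac12\big(|a-e|^2+|b-e|^2\big).
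\]
As $t\mapsto[t-r^2]_+$ is convex and nondecreasing, $2w(a^+,e)\le w(a,e)+w(b,e)$. If $L>r$, this is strict for $e=a$, because $2[L^2/2-r^2]_+<L^2-r^2$. Therefore
\[
0\ge2F_{a^+}-F_a-F_b\ge\delta\big(\omega(a^+,a)+\omega(a^+,b)\big),
\]
and the second inequality is strict if $L>r$. So $\delta=0$ and $L\le r$, which gives $W(x)=0$.
\end{proof}

The term $\omega x$ is not a gradient. The next claim shows that it is the gradient of an angle, up to an error controlled by $f$.

\begin{claim}
\label{cl:angle}
There are a constant $C$ and a smooth map $\vartheta:U\to\R/\Z$ such that $\vartheta-\theta\circ q$ lifts to a bounded continuous real function and
\[
|d\vartheta_x(v)-v\cdot\omega x|\le C f(x)\|v\|_1\quad\text{whenever }\textstyle\sum_av_a=0 .
\]
\end{claim}

\begin{proof}
Let $\chi:\R^k\to[0,1]$ be smooth, equal to $1$ on the ball of radius $2r$ about the origin, and equal to $0$ outside the ball of radius $3r$. Define $y(x)\in X$ by
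\[
y_a=\frac{x_a\,\chi(a-\bar a(x))}{\sum_bx_b\,\chi(b-\bar a(x))}.
\]
The denominator is at least $2/3$. So $y$ is smooth with bounded derivative, and $\|x-y\|_1\le2f$. Set
\[
\vartheta(x)=\theta(q(x))+\sum_ay_a\,\omega(a,q(x))+(x-y)\cdot\omega y .
\]
Near a given state, $q(x)$ and the support of $y$ stay in one ball of radius $4r$. There, the first two terms add up to $\sum_ay_a\theta_a$ modulo $1$. Write $\dot y=dy_x(v)$. Since $\sum_a\dot y_a=0$, the derivative of these two terms is $\sum_a\dot y_a\theta_a=\dot y\cdot\omega y$. Hence
\[
d\vartheta_x(v)=v\cdot\omega y+(x-y)\cdot\omega\dot y,
\]
and the estimate follows.
\end{proof}

For $\delta>0$, let $\Psi=\vartheta-W/(2\delta)$, with values in $\R/\Z$.

\begin{claim}
\label{cl:turn}
Fix $c>0$ and $\kappa\in(0,r^2)$. For all small enough $\delta>0$, any vector field satisfying \textup{(UPC)} with constant $c$ in the game $A^\delta$ has $\dot\Psi>0$ on $\{W\le\kappa\}$ and $\dot W<0$ on $\{W=\kappa\}$.
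\end{claim}

\begin{proof}
By Claim~\ref{cl:noNE}, $\gamma>0$ on $U$, so $V\ne0$ there. Since $w$ is symmetric, $\dot W=2V\cdot wx$. By Claim~\ref{cl:angle}, (UPC) and \eqref{eq:far},
\[
\delta\dot\Psi\ge V\cdot A^\delta x-C\delta f\|V\|_1\ge\big(c-C\delta/r^2\big)\gamma\|V\|_1 ,
\]
which is positive for small $\delta$. Next, by Claim~\ref{cl:noNE}, the gap of $A^0$ has a positive minimum $\gamma_0$ on $\{W=\kappa\}$. The gap of $A^\delta$ is at least $\gamma_0-\delta$ there. Thus, on this set,
\[
-\tfrac12\dot W=V\cdot A^\delta x-\delta\,V\cdot\omega x\ge\big(c(\gamma_0-\delta)-\delta/2\big)\|V\|_1 ,
\]
which is also positive for small $\delta$.
\end{proof}

Let $B=\{W\le\kappa\}$. By Claim~\ref{cl:turn}, (B1) holds for every $T>0$. On $B$, the derivative $\dot\Psi$ is bounded away from zero and $\Psi-\theta\circ q$ has a bounded lift, so (B2) holds for large $T$. We have already checked (B3). Theorem~\ref{th:two} follows from Proposition~\ref{prop:chaos}. \qed

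\subsection{Proof of Theorem \ref{th:takeover}}
We shrink the payoffs of $A^\delta$, which makes the strategies in $\Gamma$ \emph{poor}, and we add a safe strategy $\sS$, a pump $\sP$ and a rational strategy $\sR$. As the population turns around $Y$, the payoff of the pump swings between almost $0$ and almost $1$. When it is high, agents move from $\sS$ to $\sP$. When it is low, they move from $\sP$ to the poor strategies. Using many copies of these strategies makes this flow much stronger than the flow back to $\sS$.

\step{Step 1. The payoffs.}
Let $\kappa=\eta r^2/10$. Since $W$ vanishes at the vertices, there is a positive rational probability vector $\mu$ on $\Gamma$ with $W(\mu)<\kappa$. Fix $\delta$ as in Claim~\ref{cl:turn} for $c=\frac12\min_a\mu_a$. Let $\|A^\delta\|$ be the largest absolute value of an entry of $A^\delta$. The payoffs of the row player are:
\[
\renewcommand{\arraystretch}{1.3}
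\begin{array}{c|cc}
 & b\in\Gamma & \sP,\ \sS\text{ or }\sR\\ \hline
a\in\Gamma & \frac\eta6\big(5+A^\delta_{ab}/\|A^\delta\|\big) & \eta\\
\sP & 1\text{ if }\theta(b)\in[0,\frac12],\ \ \eta/3\text{ otherwise} & \eta/3\\
\sS & 1-\eta & 1-\eta\\
\sR & 0 & 1
\end{array}
\]
The game contains $n\mu_a$ copies of each $a\in\Gamma$, $n\ep$ copies of $\sP$, and one copy each of $\sS$ and $\sR$. The rational number $\ep>0$ and the integer $n$ are chosen below, so that these multiplicities are integers.

Poor strategies pay between $2\eta/3$ and $\eta$, so $\sS$ dominates them. Once they are deleted, $\sR$ dominates the rest. The game is thus solvable in two rounds.

\step{Step 2. The poor strategies keep turning.}
Consider Examples~\ref{ex:pair} and~\ref{ex:excess}. In Steps 2 and 3, we add up the frequencies of copies. After a constant change of time scale, these totals obey \eqref{eq:protocol} with the weights
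\[
p_a=\mu_a,\qquad p_\sP=\ep,\qquad p_\sS=p_\sR=1/n .
\]
Let $\nu=x_\sP+x_\sS+x_\sR$ and $\xi=(x_a)_{a\in\Gamma}/(1-\nu)$. We evaluate $W$, $\Psi$, $f$ and $q$ at $\xi$.

If $\nu$ and the last three weights are zero, then $\xi$ follows \eqref{eq:protocol} in a positive affine transform of $A^\delta$. Such a transform does not affect (UPC), so Proposition~\ref{prop:upc} and Claims~\ref{cl:noNE} and~\ref{cl:turn} apply. By continuity and compactness, there are $\beta\in(0,\eta/20]$ and $\alpha\in(0,\phi(\eta/6)]$ with the following property. If $\ep,1/n\le\beta$, then for both dynamics, on $D=\{W\le\kappa,\ \nu\le\beta\}$,
\begin{equation}
\label{eq:D}
\dot\Psi\ge\alpha,\qquad \dot W<0\ \text{ if }W=\kappa,\qquad\sum_{a\in\Gamma}\mu_a\,\phi(F_a-\bar F)\ge\alpha ,
\end{equation}
where $\bar F$ is the average payoff.

Say that the state is in the \emph{high phase} if $\theta\circ q\in[0.15,0.35]$, and in the \emph{low phase} if $\theta\circ q\in[0.65,0.85]$. The speed of $\theta\circ q$ is bounded on $D$, uniformly in $\ep$ and $n$. So there are $T,t_0>0$, independent of $\ep$ and $n$, such that a solution that stays in $D$ for a time $T$ has $\Delta_T>0$ and spends a time at least $t_0$ in each phase.

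\step{Step 3. The other strategies are drained.}
In $D$, we have $f+\nu\le\eta/30+\eta/20<\eta/10$ by \eqref{eq:far}. A poor strategy that is not far lies within $4r$ of $q(\xi)$, so its angle is within $1/10$ of $\theta(q(\xi))$. Therefore
\[
F_\sP\ge1-\eta/10\ \text{ in the high phase},\qquad F_\sP\le\eta/2\ \text{ in the low phase}.
\]
Also, $F_\sR=\nu\le\eta/20$, while all other strategies earn at least $\eta/3$. So nobody adopts $\sR$. For both dynamics, it follows that in $D$,
\begin{equation}
\label{eq:drain}
\dot x_\sP\le\ep\phi(1)-\alpha\mathbf 1_{\rm low}\,x_\sP,\qquad
\dot x_\sS\le\frac{\phi(1)}n-\ep\alpha\mathbf 1_{\rm high}\,x_\sS,\qquad
\dot x_\sR\le-\alpha x_\sR .
\end{equation}
For pairwise comparison, the three outflows used here are from $\sP$ to $\Gamma$, from $\sS$ to $\sP$, and from $\sR$ to $\Gamma$. Each involves a payoff difference of at least $\eta/6$. For excess payoffs, every strategy has outflow rate at least $\alpha$, by \eqref{eq:D}.

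Choose first $\ep<\beta/6$, and then $n\ge1/\beta$, such that
\[
\ep\phi(1)T<(1-e^{-\alpha t_0})\frac\beta6,\qquad\frac{\phi(1)T}n<(1-e^{-\ep\alpha t_0})\frac\beta6 .
\]
Let $B$ be the set of states of the full game with $W\le\kappa$ and $x_\sP,x_\sS,x_\sR\le\beta/6$. By \eqref{eq:D} and \eqref{eq:drain}, a solution from $B$ keeps these three frequencies below $\beta/3$ during $[0,T]$, and stays in $D$. At time $T$, it has $W<\kappa$ and
\[
x_\sP\le e^{-\alpha t_0}\frac\beta6+\ep\phi(1)T<\frac\beta6,\qquad
x_\sS\le e^{-\ep\alpha t_0}\frac\beta6+\frac{\phi(1)T}n<\frac\beta6,\qquad x_\sR<\frac\beta6 .
\]
So (B1) and (B2) hold, and the loop found earlier gives (B3). Thus $B$ is a block with $K_B\subset D$. On $\Lambda_B$, we have $\nu<\eta$, and $x_\sR=0$ by \eqref{eq:drain}.

Under the uniform distribution on the full simplex, the total frequencies have a Dirichlet law whose parameters are the multiplicities. As $n\to\infty$, they converge in probability to $(\mu,\ep,0,0)/(1+\ep)$. This point satisfies the inequalities defining $B$ strictly. For large $n$, therefore, $B$ covers more than a fraction $1-\eta$ of the simplex. This proves the theorem for Examples~\ref{ex:pair} and~\ref{ex:excess}.

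\step{Step 4. Imitation.}
Keep the same game, and let $X^+=\{x:x_j>0\text{ for all }j\ne\sR\}$, where copies are now counted separately. Consider a solution of the pairwise comparison dynamics starting in $B$. During a high phase in $[0,T]$, the strategy $\sS$ and every copy of $\sP$ receive a positive inflow from the poor strategies. During a low phase in $[T,2T]$, every poor strategy receives a positive inflow from $\sP$. Thus $\Phi_{2T}(B)$ is a compact subset of $X^+\cap\intr B$.

Hence, for small $\ep'>0$, the set
\[
B'=\{x\in B:x_j\ge\ep'\text{ for all }j\ne\sR\}
\]
is a block with time $2T$; for (B3), take the image of the previous loop under $\Phi_{2T}$. It still covers more than a fraction $1-\eta$ of the simplex. Choose a compact neighbourhood $D'\subset X^+$ of $K_{B'}$ on which $\nu<\eta$ and $\sR$ is the unique worst strategy.

As $m\to\infty$, the list of Example~\ref{ex:list} contains every $j\ne\sR$ with probability tending to $1$, uniformly on $D'$. It omits $\sR$ with probability $(1-x_\sR)^m$. So, uniformly on $D'$ and for all $j\ne\sR$,
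\[
p_j(x)=\bar p_m(x)+o(1),\qquad\text{where }\ \bar p_m(x)=\frac{1-(1-x_\sR)^m}N+\frac{(1-x_\sR)^m}{N-1}.
\]
The probability $p_\sR$ plays no role, since nobody adopts $\sR$ in $D'$. Dividing the imitation vector field by $N\bar p_m\in[1,2]$ changes only the speed along its orbits. The result converges uniformly on $D'$ to the vector field of Example~\ref{ex:pair}.

By Propositions~\ref{prop:robust} and~\ref{prop:chaos}, for all large $m$ the imitation dynamics has a chaotic attractor in $D'$ whose basin contains $B'$. In $D'$, strategy $\sR$ has no inflow and its outflow rate is bounded away from zero. So $x_\sR=0$ on this attractor. \qed

\section{Discussion}
\label{sec:disc}

\emph{What kind of chaos?} The chaos obtained here is topological. We do not claim that the attractor has a dense orbit, or that almost every solution is irregular. Positive correlation alone cannot ensure this. The vectors making an acute angle with $F(x)$ form a convex cone, so a partition of unity turns any smooth simple closed curve in $\intr X$ along which $F\cdot\dot x>0$ into a stable cycle of some positively correlated vector field. Theorem~\ref{th:universal} shows that no such adjustment can remove the chaos. The statements on frequencies in Theorems~\ref{th:solvable} and~\ref{th:takeover} concern every solution in the basin.

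\smallskip
\emph{Robustness.} By Proposition~\ref{prop:robust}, for a given dynamics, the chaotic attractors persist under small changes of the payoffs or of the vector field, such as rare mutations. In particular, the copies in Theorem~\ref{th:takeover} need not be exact.

\smallskip
\emph{Sample size.} In Theorem~\ref{th:takeover}, the sample size has to grow as $\eta$ falls. Take $\phi=[\,\cdot\,]_+$ in Example~\ref{ex:list}, so that $x_j/m\le p_j\le mx_j$. If payoffs lie in $[0,1]$, with $F_i\ge1-\eta$ and $F_j\le\eta$ everywhere, then
\[
\frac{\dot x_i}{x_i}-\frac{\dot x_j}{x_j}\ge\frac1m\sum_kx_k\big([F_i-F_k]_++[F_k-F_j]_+\big)-(m+1)\eta\ge\frac{1-2\eta}m-(m+1)\eta .
\]
So $j$ dies out from all interior initial conditions if $\eta<1/(m^2+m+2)$. Mertikopoulos and Viossat \cite{MV} raised the question of how the tolerated margin depends on $m$. In two-player games with payoffs in $[0,1]$, its supremum is thus less than $1$ for every $m$, and tends to $1$ as $m\to\infty$. In this sense, better informed imitators can sustain worse mistakes.

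\smallskip
\emph{Size of the games.} We give no bound on the number of players in Theorems~\ref{th:universal} and~\ref{th:solvable}, or on the number of strategies in Theorems~\ref{th:two} and~\ref{th:takeover}. We also leave open whether imitation with a fixed small sample can be chaotic in a dominance solvable game with only two players.

\appendix

\section{Proofs of the propositions on blocks}
\label{app:blocks}

\subsection{Proof of Proposition \ref{prop:chaos}}
Write $K=K_B$ and $\Lambda=\Lambda_B$. The sets $\Phi_t(K)$ are compact and nested, so $\Lambda$ is nonempty, invariant, and attracts $K$ uniformly. Every solution from $K$ enters $\intr B$. By compactness, all solutions from some neighbourhood of $K$ enter $K$ within a bounded time. Thus $\Lambda$ is an attractor whose basin contains $B$.

\step{Step 1. A cross-section.}
We use an averaging argument that goes back to Fuller (1965) \cite{Fuller}. By (B1), (B2) and compactness, $\Delta_t\to+\infty$ uniformly on $K$. Fix $T'$ with $\Delta_{T'}\ge1$ on $K$. Let
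\[
\hat K=\{(x,u,s)\in K\times\T^2\times\R:\ q(x)=[u,s]\}.
\]
This is a covering of $K$, whose deck group is generated by $\tau(x,u,s)=(x,Mu,s-1)$. The semiflow lifts to $\hat K$ and commutes with $\tau$. Regard $u$ and $s$ as functions on $\hat K$, and set
\[
\sigma=\frac1{T'}\int_0^{T'}s\circ\Phi_t\,dt .
\]
Then $\sigma-s$ is bounded, $\sigma\circ\tau=\sigma-1$, and $\dot\sigma=\Delta_{T'}/T'\ge1/T'$ along solutions.

It follows that $S=\{\sigma=0\}$ is compact and projects injectively to $K$. We identify it with its projection. The time $t(\cdot)$ needed to go from $S$ to $\{\sigma=1\}$ is positive and continuous, and the first-return map is $\Pi=\tau\circ\Phi_{t(\cdot)}:S\to S$. The set
\[
\Sigma=S\cap\Lambda=\bigcap_{n\ge0}\Pi^n(S)
\]
is a cross-section of $\Lambda$, and $\Pi$ is a homeomorphism of $\Sigma$.

Following the semiflow gives a homotopy between the maps $u\circ\Pi$ and $Mu$ from $S$ to $\T^2$. So there is a continuous $b:S\to\R^2$ with
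\begin{equation}
\label{eq:homotopy}
u\circ\Pi=Mu+b\pmod{\Z^2}.
\end{equation}

\step{Step 2. The map $u:\Sigma\to\T^2$ is not homotopic to a constant.}
The loop in (B3) lifts to a loop in $\hat K$ whose image under $u$ is noncontractible. This remains true if we apply a power of $\tau$, so as to place the loop in $\{\sigma\le0\}$, and then slide it along the semiflow into $S$. Hence $u|_S$ is not null-homotopic.

Suppose that $u|_\Sigma$ were null-homotopic. Lift it to $\R^2$ and extend the lift to $S$ by Tietze's theorem. Near $\Sigma$, the projection of this extension is close to $u$. So $u$ is null-homotopic on a neighbourhood of $\Sigma$ in $S$, hence on $\Pi^n(S)$ for large $n$. By \eqref{eq:homotopy}, $M^nu$ is then null-homotopic on $S$, and so is $u$. This is a contradiction.

\step{Step 3. The semiconjugacy.}
Here we follow Franks \cite{Franks}. Split $b=b^++b^-$ along the eigenlines of $\lambda$ and $\lambda^{-1}$. On $\Sigma$, let
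\[
g=\sum_{k\ge0}\lambda^{-k-1}\,b^+\circ\Pi^k-\sum_{k\ge1}\lambda^{1-k}\,b^-\circ\Pi^{-k}.
\]
The series converge uniformly, and $g\circ\Pi=Mg-b$. So $h=u+g:\Sigma\to\T^2$ is continuous, is homotopic to $u$, and satisfies $h\circ\Pi=M\circ h$.

\step{Step 4. The map $h$ is onto.}
Otherwise, the complement of $J=h(\Sigma)$ is a nonempty open set, invariant under $M$ and $M^{-1}$. It therefore contains arbitrarily long segments in both eigendirections. These directions have irrational slopes, so long segments are arbitrarily dense in $\T^2$. Each point of $J$ thus lies inside an arbitrarily small rectangle, with sides in the eigendirections, whose boundary misses $J$.

By compactness, $J$ is a finite disjoint union of relatively open sets, each contained in a small disk. So the inclusion $J\to\T^2$ lifts to $\R^2$, and $h$ is null-homotopic. This contradicts Step 2. \qed

\subsection{Proof of Proposition \ref{prop:robust}}
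Choose an integer $j$ such that $\Phi_{[jT,(j+1)T]}(B)\subset\intr G$. By Gronwall's inequality, which needs only the Lipschitz constant of $V$, the perturbed solutions from $B$ stay in $D$ and uniformly close to the original ones during $[0,(j+1)T]$. This preserves (B1), (B2) and the inclusion above, while (B3) does not involve the vector field. The new attractor lies in the perturbed set $\Phi_{[jT,(j+1)T]}(B)$, hence in $G$. \qed

\subsection{Proof of Proposition \ref{prop:pointwise}}
The closure $\overline G$ is compact and forward invariant. Let $B\subset O$ be a compact neighbourhood of the union of $\overline G$, the given compact set, and the loop. Since $G$ is open and forward invariant, compactness gives $\Phi_t(B)\subset G\subset\intr B$ for all large $t$.

Each point of $\overline G$ has a neighbourhood on which $\Delta_t>1$ for some $t$, and finitely many of these neighbourhoods cover $\overline G$. Concatenating the corresponding time intervals shows that $\Delta_t\to+\infty$ uniformly on $\overline G$, hence on $B$. So $B$ is a block for large $T$, and $\Lambda_B\subset G$. \qed

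\begin{thebibliography}{99}

\bibitem{Akin} E. Akin, Domination or equilibrium, \emph{Math. Biosci.} 50 (1980), 239--250.

\bibitem{AFP} G. P. Andrade, R. Frongillo and G. Piliouras, Learning in matrix games can be arbitrarily complex, arXiv:2103.03405 (2021).

\bibitem{BV} D. Balkenborg and D. Vermeulen, Universality of Nash components, \emph{Games Econom. Behav.} 86 (2014), 67--76.

\bibitem{BH} U. Berger and J. Hofbauer, Irrational behavior in the Brown--von Neumann--Nash dynamics, \emph{Games Econom. Behav.} 56 (2006), 1--6.

\bibitem{BCF} J. Bielawski, {\L}. Cholewa and F. Falniowski, The emergence of chaos in population game dynamics induced by comparisons, arXiv:2412.06037 (2024).

\bibitem{BGKM} F. Blanchard, E. Glasner, S. Kolyada and A. Maass, On Li--Yorke pairs, \emph{J. Reine Angew. Math.} 547 (2002), 51--68.

\bibitem{BAS} P. L. Boyland, H. Aref and M. A. Stremler, Topological fluid mechanics of stirring, \emph{J. Fluid Mech.} 403 (2000), 277--304.

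\bibitem{BZ} G. Burde and H. Zieschang, \emph{Knots}, 2nd edition, de Gruyter, 2003.

\bibitem{FM} F. Falniowski and P. Mertikopoulos, On the discrete-time origins of the replicator dynamics: From convergence to instability and chaos, arXiv:2402.09824 (2024).

\bibitem{Franks} J. Franks, Anosov diffeomorphisms, in \emph{Global Analysis}, Proc. Sympos. Pure Math. 14, AMS, 1970, 61--93.

\bibitem{FW} J. Franks and R. Williams, Anomalous Anosov flows, in \emph{Global Theory of Dynamical Systems}, Lecture Notes in Math. 819, Springer, 1980, 158--174.

\bibitem{Fuller} F. B. Fuller, On the surface of section and periodic trajectories, \emph{Amer. J. Math.} 87 (1965), 473--480.

\bibitem{Hirsch} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{HS} J. Hofbauer and W. H. Sandholm, Survival of dominated strategies under evolutionary dynamics, \emph{Theor. Econ.} 6 (2011), 341--377.

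\bibitem{HSig} J. Hofbauer and K. Sigmund, \emph{Evolutionary Games and Population Dynamics}, Cambridge University Press, 1998.

\bibitem{MV} P. Mertikopoulos and Y. Viossat, Survival of dominated strategies under imitation dynamics, \emph{J. Dyn. Games} 9 (2022), 499--528.

\bibitem{MPPS} J. Milionis, C. Papadimitriou, G. Piliouras and K. Spendlove, An impossibility theorem in game dynamics, \emph{Proc. Natl. Acad. Sci. USA} 120 (2023).

\bibitem{Nachbar} J. H. Nachbar, ``Evolutionary'' selection dynamics in games: Convergence and limit properties, \emph{Internat. J. Game Theory} 19 (1990), 59--89.

\bibitem{PGLM} G. Piliouras, I. Gemp, S. Liu and L. Marris, Paradoxes of game theoretic equilibria and price of anarchy, arXiv:2607.11752 (2026).

\bibitem{SZ} L. Samuelson and J. Zhang, Evolutionary stability in asymmetric games, \emph{J. Econom. Theory} 57 (1992), 363--391.

\bibitem{SAF} Y. Sato, E. Akiyama and J. D. Farmer, Chaos in learning a simple two-person game, \emph{Proc. Natl. Acad. Sci. USA} 99 (2002), 4748--4751.

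\bibitem{Skyrms} B. Skyrms, Chaos in game dynamics, \emph{J. Logic Lang. Inform.} 1 (1992), 111--130.

\bibitem{vSS} S. van Strien and C. Sparrow, Fictitious play in $3\times3$ games: Chaos and dithering behaviour, \emph{Games Econom. Behav.} 73 (2011), 262--286.

\end{thebibliography}

\end{document}
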